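\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}

\title{\bfseries A short transport proof of gradient stability for the
Sobolev inequality with optimal dimensional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Zou~\cite{ZZ} showed that, for each fixed $p>1$, the best constant
in the sharp gradient stability estimate for the Sobolev inequality on
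$\R^n$ is of exact order $n^{-1}$, with effective bounds for all $n>p$.
We give a short proof of their theorem by optimal transport. One argument
covers every $p>1$ and every $n>p$, and it needs no spectral analysis,
no symmetrization, and no passage from local to global stability. Its main
step is a Poincar\'e inequality, valid up to the Sobolev deficit, which
comes from comparing two Brenier maps.

\medskip
\noindent\textbf{Key words:} Sobolev inequality, gradient stability,
dimensional dependence, Brenier map, Poincar\'e inequality.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:}
Primary 46E35, 26D10; Secondary 49Q22.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix $p>1$ and an integer $n>p$, and put
\[
 k=\frac p{p-1},\qquad q=\frac{np}{n-p},\qquad r_p=\max\{2,p\}.
\]
We work in the space $\dot W^{1,p}(\R^n)$ of functions in $L^q(\R^n)$ with
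gradient in $L^p(\R^n)$, normed by $\|\nabla u\|_p$. On this space the
Sobolev inequality, with its best constant $S_{n,p}$, reads
\begin{equation}\label{eq:sobolev}
 S_{n,p}\|u\|_q\le\|\nabla u\|_p .
\end{equation}
By \cite{Aubin,Talenti,CNV}, its nonzero extremals form the set
\[
 \mathcal M_{n,p}=\bigl\{c\,(1+|\lambda(x-y)|^{k})^{-(n-p)/p}:
 c\in\R\setminus\{0\},\ \lambda>0,\ y\in\R^n\bigr\}.
\]
For $u\ne0$, the energy, the deficit, the normalized deficit, and the
relative distance to the extremals are
\begin{gather*}
 E(u)=\|\nabla u\|_p^p,\qquad F(u)=E(u)-S_{n,p}^p\|u\|_q^p,\\
 \mathcal D(u)=\frac{F(u)}{E(u)},\qquad
 d(u)=\inf_{V\in\mathcal M_{n,p}}\frac{\|\nabla(u-V)\|_p}{\|\nabla u\|_p}.
\end{gather*}

The stability problem for \eqref{eq:sobolev} goes back to Brezis and
Lieb~\cite{BL}. For $p=2$ it was solved by Bianchi and Egnell~\cite{BE}.
For general $p$, Cianchi, Fusco, Maggi, and Pratelli~\cite{CFMP} bounded
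the $L^q$ distance to $\mathcal M_{n,p}$ by a power of the deficit.
Bounds for the gradient distance followed in the work of Figalli and
Neumayer~\cite{FN} and of Neumayer~\cite{Neumayer}. The sharp power was
found by Figalli and Zhang~\cite{FZ}, who showed that
\[
 \mathsf C_{n,p}=\inf_{d(u)>0}\frac{\mathcal D(u)}{d(u)^{r_p}}
\]
is positive.

The proofs in \cite{BE,FZ} use compactness and give no lower bound on the
size of $\mathsf C_{n,p}$. An explicit lower bound of order $n^{-1}$ for
$\mathsf C_{n,2}$ is due to Dolbeault, Esteban, Figalli, Frank, and
Loss~\cite{DEFFL}. Zhou and Zou~\cite[Theorem~1.1]{ZZ} have now obtained
the corresponding result for all $p$. The purpose of this paper is to give
a simpler proof of their theorem, which is the following.

\begin{theorem}\label{thm:main}
Let $p>1$. There is an effectively computable $c_p>0$, depending on $p$
alone, such that
\begin{equation}\label{eq:main}
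 \frac{c_p}{n}\le\mathsf C_{n,p}\le2^{r_p/p}(1-2^{-p/n})
 \le\frac{2^{r_p/p}p\log2}{n}
\end{equation}
for all integers $n>p$.
\end{theorem}

We begin by describing the earlier arguments. Both \cite{DEFFL} and
\cite{ZZ} prove an estimate near $\mathcal M_{n,p}$ from a spectral gap,
after cutting the perturbation into three ranges of values, and then reach
general functions along a path of rearrangements. In \cite{ZZ} there are
three local arguments: one for large $n$, one for fixed $n$ and $p\ge2$,
and one for fixed $n$ and $p<2$. The last two use the full spectrum of the
linearized operator. The global step there also requires a quantitative
theorem for radial functions.

We work instead with the transport proof of \eqref{eq:sobolev} by
Cordero-Erausquin, Nazaret, and Villani~\cite{CNV}, in the form given in
\cite{BCFGG}. Let $u>0$, let $\mu$ be the probability measure proportional
to $u^q\,dx$, and let $T$ be the Brenier map from $\mu$ to the corresponding
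measure for a fixed extremal. We write
\[
 x=b(x)+\ell(x)T(x),\qquad \ell=(\det DT)^{-1/n}.
\]
If $u$ is an extremal, then $b$ and $\ell$ are constant and equal to its
center and scale. In general, the two remainders of the transport proof
control the derivatives of $b$ and $\ell$ (Lemma~\ref{lem:parameters}).
This control holds with respect to $\mu$, so it degenerates where $u$ is
small; Neumayer~\cite[Section~1]{NeumayerTrace} points to this as an
obstacle to the transport approach. Indeed, $\mu$ need not satisfy any
uniform Poincar\'e inequality.

Our main observation is that, for bounded test functions, $\mu$ always
satisfies a weighted Poincar\'e inequality with constant of order $n^{-1}$,
up to an additive error proportional to $nF(u)$
(Proposition~\ref{prop:poincare}). To prove it, we transport a perturbed
measure $(1+g)\mu$ to the same target and integrate by parts against the
difference of the two Brenier maps. A Hardy inequality
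(Lemma~\ref{lem:hardy}) takes care of the regions where $|T|$ is very small
or very large. It follows that $(b,\ell)$ is nearly constant, which selects
an extremal. One more integration by parts shows that $u$ is close to it.
Apart from \eqref{eq:sobolev}, the only substantial result we quote is the
existence and regularity of Brenier maps.

Several ingredients have precedents. The two remainders were used for
radial functions in \cite{CFMP}. The closest model for our strategy is the
work of Figalli, Maggi, and Pratelli~\cite{FMP} on the isoperimetric
inequality, where an almost optimal set is shown to satisfy a Poincar\'e
inequality after a small part is removed. For log-concave measures,
transport remainders were combined with Cheeger or Poincar\'e inequalities
in \cite{Cordero,FIL}, and perturbing a density to derive a Poincar\'e
inequality from transport is a classical idea~\cite{OV}.
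Lemma~\ref{lem:hardy} is a Lyapunov-type argument in the spirit of
\cite{BBCG}, and the random test functions in
Proposition~\ref{prop:center} realize Schoenberg's
embedding~\cite{Schoenberg}. The reduction of gradient stability to an
estimate without derivatives appears, in a different form, in
\cite{Neumayer}. The splitting into positive and negative parts is as in
\cite{DEFFL,ZZ}, and the use of two distant extremals for the upper bound
is as in \cite{Koenig,ZZ}.

\section{Preliminaries}\label{sec:preliminaries}

This section fixes the notation. Subsection~\ref{sec:weighted} introduces
the measure attached to a positive function and justifies integration by
parts against it. Subsection~\ref{sec:elementary} contains two elementary
inequalities.

We write $s\lesssim t$ if $s\le Ct$ with $C$ depending only on $p$, and
$s\asymp t$ if also $t\lesssim s$. The letter $C$ always stands for such a
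constant. Each one arises from finitely many elementary inequalities and
can be computed from the proof. For a matrix, $|\cdot|$ is the
Hilbert--Schmidt norm and $\|\cdot\|_{\op}$ is the operator norm.
Note that $n\ge2$.

\subsection{Extremals and the weighted divergence}\label{sec:weighted}

Put
\[
 H(y)=1+|y|^k,\qquad v=H^{-n/q},\qquad E_v=E(v),\qquad
 Z=\int v^q\,dy,\qquad d\nu=Z^{-1}H^{-n}\,dy .
\]
The function $v$ is an extremal, with Euler--Lagrange equation
\begin{equation}\label{eq:EL}
 \int|\nabla v|^{p-2}\nabla v\cdot\nabla h\,dx
 =\frac{E_v}{Z}\int v^{q-1}h\,dx\qquad(h\in\dot W^{1,p}).
\end{equation}
Under $\nu$, the variable $1/H$ has the law
$\operatorname{Beta}(n/p,n/k)$. Hence
\begin{equation}\label{eq:moments}
 \int\frac{d\nu}{H}=\frac1p,\qquad
 K:=\int|y|^k\,d\nu=\frac{n(p-1)}{n-p}.
\end{equation}
Since $K$ decreases in $n$, it is at most its value $K_p$ at
$n=\lfloor p\rfloor+1$. We also record
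\begin{equation}\label{eq:K}
 (n-1)(k-1)K=n+K,\qquad \frac{(n-1)k}{n}-1=\frac1K .
\end{equation}

Call $u$ \emph{admissible} if $u\in\dot W^{1,p}(\R^n)\cap C^1(\R^n)$,
$u>0$ everywhere, and $\int u^q\,dx=Z$. Until the end of
Subsection~\ref{sec:choice}, $u$ is admissible, and
\begin{equation}\label{eq:delta}
 w=u^{-q/n},\qquad d\mu=Z^{-1}w^{-n}\,dx,\qquad
 \delta=(n+K)\frac{E(u)-E_v}{E_v}=(n+K)\frac{F(u)}{E_v}.
\end{equation}
We do not assume that $\delta$ is small. From
$|\nabla u|^p=(n/q)^pw^{-n}|\nabla w|^p$ and the same formula for $v$, we
get $\int|\nabla w/k|^p\,d\mu=KE(u)/E_v$. The convex conjugate of $H$ is
$H^*(z)=(k-1)|z/k|^p-1$, so \eqref{eq:K} gives
\begin{equation}\label{eq:dual-energy}
 (n-1)\int H^*(\nabla w)\,d\mu=1+K+\delta .
\end{equation}

For a vector field $X$, define
\[
 \dv_\mu X=w^n\dv(w^{-n}X)=\dv X-\frac nw\nabla w\cdot X .
\]
Thus $\dv_\mu(\psi X)=\psi\dv_\mu X+\nabla\psi\cdot X$.

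\begin{lemma}\label{lem:parts}
Let $X\in W^{1,1}_{\rm loc}(\R^n;\R^n)$ satisfy $X/w\in L^k(\mu)$. If
$\dv_\mu X$ is bounded on one side by a function in $L^1(\mu)$, then
$\dv_\mu X\in L^1(\mu)$ and $\int\dv_\mu X\,d\mu=0$.
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(\R^n;[0,1])$ equal to $1$ on the unit ball, and
let $\theta_j=\theta(\cdot/j)$. Since $w^{p-n}=u^p$ and $1/p=1/q+1/n$,
H\"older's inequality yields
\[
 \Bigl|\int\theta_j\dv_\mu X\,d\mu\Bigr|
 =\Bigl|\int\nabla\theta_j\cdot X\,d\mu\Bigr|
 \le Z^{-1/p}\|X/w\|_{L^k(\mu)}\|u\|_{L^q(|x|>j)}\|\nabla\theta\|_n
 \longrightarrow0 .
\]
Fatou's lemma and the one-sided bound give integrability. The integral then
vanishes by dominated convergence.
\end{proof}

\subsection{Vector and matrix inequalities}\label{sec:elementary}

For $s\in\{p,k\}$ and $y,y'\in\R^n$, let
\[
 \mathcal B_s(y,y')=|y'|^s-|y|^s-s|y|^{s-2}y\cdot(y'-y),\qquad
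 \Psi_s(y)=|y|^{s/2-1}y .
\]
The following facts are well known. We include the proof to show that the
constants do not involve $n$.

\begin{lemma}\label{lem:elementary}
For $s\in\{p,k\}$ and $y,z\in\R^n$,
\begin{equation}\label{eq:bregman}
 \mathcal B_s(y,y+z)\asymp(|y|+|z|)^{s-2}|z|^2
 \asymp|\Psi_s(y+z)-\Psi_s(y)|^2,
\end{equation}
where the middle term is zero for $z=0$. If $I+M$ is a symmetric positive
definite matrix of determinant $1$, then
\begin{equation}\label{eq:matrix}
 \tr M\ge\tfrac14\min\{|M|,|M|^2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\ne0$ and $0\le t\le1$. The ratio $|y+tz|/(|y|+|z|)$ is at most $1$.
It is at least $1/3$ if $|z|\le|y|/2$, and at least $|t-t_0|/3$ otherwise,
where $t_0=|y|/|z|$. Therefore, for each $\alpha>-1$, the integrals
$\int_0^1|y+tz|^\alpha\,dt$ and $\int_0^1(1-t)|y+tz|^\alpha\,dt$ are
comparable to $(|y|+|z|)^\alpha$, with constants depending only on
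$\alpha$. The Hessian of $|y|^s$ has eigenvalues $s|y|^{s-2}$ and
$s(s-1)|y|^{s-2}$. The symmetric matrix $D\Psi_s(y)$ has eigenvalues
$|y|^{s/2-1}$ and $\frac s2|y|^{s/2-1}$. Integration along the segment
from $y$ to $y+z$ proves \eqref{eq:bregman}.

The eigenvalues $t_i>-1$ of $M$ satisfy $\sum_i\log(1+t_i)=0$. Hence
\[
 \tr M=\sum_i\bigl(t_i-\log(1+t_i)\bigr)
 \ge\sum_i\frac{t_i^2}{2(1+|t_i|)}\ge\frac{|M|^2}{2(1+|M|)},
\]
which implies \eqref{eq:matrix}.
\end{proof}

\section{Transport estimates}\label{sec:transport}

In Subsection~\ref{sec:identities} we carry out the transport proof of
\eqref{eq:sobolev} for a perturbation of $\mu$ and keep both remainders.
In Subsection~\ref{sec:parameters} we use them to bound the derivatives of
the local center and scale.

We rely on the following theorem. Existence and uniqueness are due to
Brenier~\cite{Brenier} and McCann~\cite{McCann}. The regularity is
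Caffarelli's~\cite{Caffarelli}, in the version for the whole space proved
in \cite[Theorem~1]{CF}.

\begin{theorem}\label{thm:brenier}
Let $f_0,f_1$ be everywhere positive, locally Lipschitz probability
densities on $\R^n$. There is a unique gradient of a convex function, $T$,
that pushes $f_0\,dx$ forward to $f_1\,dy$. It is a $C^1$ diffeomorphism of
$\R^n$, the matrix $DT$ is symmetric positive definite, and
$f_0=f_1(T)\det DT$.
\end{theorem}

\subsection{The two remainders}\label{sec:identities}

Let $g$ be locally Lipschitz, with $|g|\le1/2$ and $\int g\,d\mu=0$.
Let $T_g$ be the map of Theorem~\ref{thm:brenier} from $(1+g)\mu$ to $\nu$,
and set
\[
 \rho_g=H(T_g),\qquad \gamma=n\bigl((1+g)^{1/n}-1\bigr).
\]
Since $\log(1+g)\le\gamma\le g$, we have
\begin{equation}\label{eq:gamma}
 0\le g-\gamma\le g^2 .
\end{equation}
The Jacobian equation is $\det(wDT_g)=(1+g)\rho_g^n$. We may thus write
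\begin{equation}\label{eq:M}
 wDT_g=(1+g)^{1/n}\rho_g\,(I+M_g),\qquad\det(I+M_g)=1 .
\end{equation}
The remainders in the arithmetic--geometric mean inequality and in Young's
inequality are the nonnegative functions
\[
 A_g=(1+g)^{1/n}\rho_g\tr M_g,\qquad
 Y_g=H(T_g)+H^*(\nabla w)-\nabla w\cdot T_g .
\]

\begin{lemma}\label{lem:identity}
With this notation,
\begin{gather}
 w\dv_\mu T_g=A_g+nY_g+\gamma\rho_g-nH^*(\nabla w),
 \label{eq:pointwise}\\
 \int(A_g+nY_g)\,d\mu\le2\delta+2\int g^2\rho_g\,d\mu<\infty .
 \label{eq:remainders}
\end{gather}
\end{lemma}

\begin{proof}
The trace of \eqref{eq:M} is $w\dv T_g=A_g+(n+\gamma)\rho_g$. Subtracting
$n\nabla w\cdot T_g$ gives \eqref{eq:pointwise}, while subtracting
$(n-1)\nabla w\cdot T_g$ gives
\[
 \dv_\mu(wT_g)=A_g+(n-1)Y_g+(1+\gamma)\rho_g-(n-1)H^*(\nabla w).
\]
By the transport condition, $\int(1+g)\rho_g\,d\mu=1+K$. In particular
$T_g\in L^k(\mu)$, and Lemma~\ref{lem:parts} applies to $wT_g$. With
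\eqref{eq:dual-energy}, we find
\[
 \int\bigl(A_g+(n-1)Y_g\bigr)\,d\mu=\delta+\int(g-\gamma)\rho_g\,d\mu .
\]
Now use \eqref{eq:gamma} and $n\le2(n-1)$.
\end{proof}

For $g=0$ we drop the subscript and write $T,\rho,M,A,Y$. We also put
\[
 r=|T|,\qquad e=\nabla w-\nabla H(T).
\]
Then
\begin{equation}\label{eq:unperturbed}
 \rho=1+r^k,\qquad w\dv T=n\rho+A,\qquad\int(A+nY)\,d\mu\le2\delta .
\end{equation}
Young's remainder is a Bregman remainder for both $H^*$ and $H$. Namely,
$Y=(k-1)k^{-p}\mathcal B_p(\nabla H(T),\nabla w)$, and
$Y_g=\mathcal B_k(\sigma,T_g)$, where $\sigma=(\nabla H)^{-1}(\nabla w)$
does not depend on $g$. Lemma~\ref{lem:elementary} and the triangle
inequality therefore give
\begin{align}
 \rho_g\min\{|M_g|,|M_g|^2\}&\lesssim A_g,\label{eq:A}\\
 (r^{k-1}+|e|)^{p-2}|e|^2&\lesssim Y,\label{eq:Y}\\
 |\Psi_k(T_g)-\Psi_k(T)|^2&\lesssim Y+Y_g .\label{eq:two-maps}
\end{align}

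\subsection{The local center and scale}\label{sec:parameters}

We use the two weights
\[
 m=\max\{1,r\},\qquad W=\max\{r^{-1/k},r^k\}\ge1 .
\]
The single point where $r=0$ will be ignored. We have $W\in L^1(\mu)$,
because $T$ pushes $\mu$ to $\nu$. Moreover,
\begin{equation}\label{eq:weights}
 m\le\rho\le2W,\qquad mr^{k-1}\le\rho,\qquad
 m^2(r+t)^{k-2}\lesssim W\quad(0\le t\le m).
\end{equation}
For $r<1$ and $k<2$, the last bound holds because $k-2\ge-1/k$, so that
$r^{k-2}\le W$. The other cases are immediate.

The estimates \eqref{eq:A} and \eqref{eq:Y} are quadratic for small errors
and at least linear for large ones. Accordingly, we measure a function
$\beta\ge0$ by
\[
 N(\beta)=\int\min\{\beta,\beta^2/W\}\,d\mu .
\]
The functional $N$ is monotone, $N(t\beta)\le t^2N(\beta)$ for $t\ge1$, and
$N(\beta_1+\beta_2)\le4N(\beta_1)+4N(\beta_2)$. By treating
$\{\beta\le W\}$ and $\{\beta>W\}$ separately, we also get
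\begin{equation}\label{eq:young}
 \int\beta\sqrt\chi\,d\mu\le\eta\int W\chi\,d\mu+\frac1\eta N(\beta)
 \qquad(0\le\chi\le1,\ 0<\eta\le1).
\end{equation}
In particular, $\beta\in L^1(\mu)$ whenever $N(\beta)<\infty$.

Define the local scale, the local center, and the total error by
\[
 \ell=\frac w\rho,\qquad b=x-\ell T,\qquad a=\rho|M|+\sqrt n\,m|e| .
\]
Both $\ell$ and $b$ are of class $C^1$.

\begin{lemma}\label{lem:parameters}
We have
\[
 \rho\bigl(|Db|+m|\nabla\ell|\bigr)\lesssim a
 \qquad\text{and}\qquad N(a)\lesssim\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $\ell DT=I+M$. Differentiating $w=\ell H(T)$ and
$b=x-\ell T$ gives
\[
 \rho\nabla\ell=e-M\nabla H(T),\qquad Db=-M-T\otimes\nabla\ell .
\]
The first claim follows, since $m|\nabla H(T)|\le k\rho$ and $r\le m$.

By \eqref{eq:A} and $\rho\le2W$, we have $N(\rho|M|)\lesssim\int A\,d\mu$.
For the other part of $a$, observe that
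\[
 \frac{m^2}{W+m|e|}\le(r^{k-1}+|e|)^{p-2}.
\]
Indeed, if $r\ge1$, the left side is $r/(r^{k-1}+|e|)$, and
$r=(r^{k-1})^{p-1}$. If $r<1$, then $(r^{k-1}+|e|)^{2-p}$ is at most
$1+|e|$ for $p\le2$, and at most $r^{k-2}\le W$ for $p>2$. Since
$\min\{\beta,\beta^2/W\}\le2\beta^2/(W+\beta)$, we deduce from
\eqref{eq:Y} that
\[
 N(\sqrt n\,m|e|)\le nN(m|e|)\lesssim\int nY\,d\mu .
\]
The second claim now follows from \eqref{eq:unperturbed}.
\end{proof}

\section{Hardy and Poincar\'e inequalities with a defect}\label{sec:defect}

Here we prove two inequalities for $\mu$, each with an additive error of
order $\delta$. The Hardy inequality of Subsection~\ref{sec:hardy} extends
an estimate from the region $r\asymp1$ to all of $\R^n$. It is used in
Subsection~\ref{sec:poincare} to prove the Poincar\'e inequality, and once
more in Section~\ref{sec:global}.

\subsection{A Hardy inequality}\label{sec:hardy}

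Set
\[
 c_0=\tfrac12\min\{1/p,1/K_p\},\qquad L=\bigl((1+k)/c_0\bigr)^k,\qquad
 \Omega=\{1/L\le r\le L\}.
\]
For a locally Lipschitz function $\chi$ with values in $[0,1]$, write
\[
 Q(\chi)=\int\Bigl(W\chi+\frac{wm}{\sqrt n}|\nabla\chi|\Bigr)\,d\mu .
\]
This quantity will bound the errors made when $1-\chi$ is used as a cutoff.

\begin{lemma}\label{lem:hardy}
Let $X\in C^1(\R^n;\R^n)$ and $f\in C^1(\R^n)$, and set
\[
 \chi=\min\bigl\{1,\ n(|X|^2/m^2+f^2)\bigr\}.
\]
Suppose that $\beta\ge0$ and that
$w(\|DX\|_{\op}+m|\nabla f|)\le\beta$ on $\{\chi<1\}$. Then
\[
 Q(\chi)\lesssim\int_\Omega\chi\,d\mu+N(\beta)+\delta .
\]
\end{lemma}

\begin{proof}
We may assume $N(\beta)<\infty$. Consider the field $\zeta=(r^{-1/k}-1)T$.
It lies in $W^{1,1}_{\rm loc}$, since $T$ is a $C^1$ diffeomorphism, and
$|\zeta|=|r^{1/p}-r|\le m$. As $DT$ is positive definite,
\[
 w\dv(r^{-1/k}T)
 =wr^{-1/k}\Bigl(\dv T-\frac{T\cdot(DT)T}{kr^2}\Bigr)
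 \ge\frac{r^{-1/k}}p\,w\dv T\ge\frac np\,r^{-1/k}.
\]
Also $\nabla w\cdot\zeta=k(r^{k-1/k}-r^k)+e\cdot\zeta$. Insert these
relations into $\dv_\mu(w\zeta)=w\dv\zeta-(n-1)\nabla w\cdot\zeta$.
By \eqref{eq:unperturbed} and \eqref{eq:K}, the result is
\[
 \frac1n\dv_\mu(w\zeta)\ge\frac{r^{-1/k}}p+\frac{r^k}K
 -\bigl(1+kr^{k-1/k}\bigr)-A-a .
\]
The first two terms add up to at least $2c_0W$. The term in parentheses is
at most $(1+k)\min\{r,1/r\}^{1/k}W$. This is at most $c_0W$ outside
$\Omega$, and at most $C$ on $\Omega$. Thus
\begin{equation}\label{eq:lyapunov}
 \frac1n\dv_\mu(w\zeta)\ge c_0W-C1_\Omega-A-a .
\end{equation}

We have $\nabla\chi=0$ almost everywhere on $\{\chi=1\}$. On $\{\chi<1\}$,
\[
 \nabla\chi=J-\frac{2n|X|^2}{m^3}\nabla m,\qquad
 J=2n\Bigl(\frac{(DX)^{\mathsf T}X}{m^2}+f\nabla f\Bigr),\qquad
 wm|J|\le2\sqrt{n\chi}\,\beta .
\]
Here $\nabla m=1_{\{r>1\}}(DT)T/r$. It follows that $\zeta\cdot\nabla m\le0$
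and that $w|\nabla m|\le\rho(1+|M|)\le2W+a$. Hence, almost everywhere,
\begin{equation}\label{eq:grad-chi}
 w\zeta\cdot\nabla\chi\ge-2\sqrt{n\chi}\,\beta,\qquad
 wm|\nabla\chi|\le2\sqrt{n\chi}\,\beta+2\chi(2W+a).
\end{equation}
The first of these bounds and \eqref{eq:lyapunov} give
\[
 \frac1n\dv_\mu(\chi w\zeta)\ge
 c_0W\chi-C\chi1_\Omega-A-(a+2\beta)\sqrt\chi .
\]
The right side is integrable, so by Lemma~\ref{lem:parts} its integral is
nonpositive. Apply \eqref{eq:young} with $\eta=c_0/2$, and recall that
$\int A\,d\mu+N(a)\lesssim\delta$. This gives the required bound for
$\int W\chi\,d\mu$. The bound for the remaining part of $Q(\chi)$ then
follows from the second inequality in \eqref{eq:grad-chi} and from
\eqref{eq:young} with $\eta=1$.
\end{proof}

\subsection{A Poincar\'e inequality}\label{sec:poincare}

By \eqref{eq:moments}, $d\pi=p\,\rho^{-1}d\mu$ is a probability measure.

\begin{proposition}\label{prop:poincare}
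Every locally Lipschitz function $\phi:\R^n\to[-1,1]$ satisfies
\[
 \Var_\pi(\phi)\lesssim\delta+N\Bigl(\frac{w|\nabla\phi|}{\sqrt n}\Bigr).
\]
\end{proposition}

\begin{proof}
Assume that the right side is finite. After subtracting a constant, we have
$\int\phi\,d\pi=0$ and $|\phi|\le2$. Let $0<\varepsilon\le1/4$, to be fixed
in terms of $p$. No implicit constant below depends on $\varepsilon$. Put
\[
 \mathcal V=\int\frac{\phi^2}\rho\,d\mu=\frac1p\Var_\pi(\phi),\qquad
 g=\frac{\varepsilon\phi}\rho,\qquad
 \delta_\varepsilon=\delta+\int\rho g^2\,d\mu
 =\delta+\varepsilon^2\mathcal V .
\]
The function $g$ meets the assumptions of Subsection~\ref{sec:identities}.
We compare the two transport maps by means of
\[
 \xi=T_g-T,\qquad R=A+A_g+n(Y+Y_g),\qquad
 \chi=\min\{1,n|\xi|^2/m^2\},\qquad U=\{\chi<1\}.
\]

\medskip
\noindent\emph{The two maps are close.}
Since $\sqrt H=(1+|\Psi_k|^2)^{1/2}$, the estimates \eqref{eq:bregman} and
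\eqref{eq:two-maps} imply
\begin{equation}\label{eq:close}
 (\sqrt{\rho_g}-\sqrt\rho)^2+(r+|\xi|)^{k-2}|\xi|^2\lesssim R/n .
\end{equation}
In particular $\rho_g\lesssim\rho+R$. By \eqref{eq:remainders},
$\int R\,d\mu$ is finite and at most
$C\delta_\varepsilon+C\varepsilon^2\int R\,d\mu$. For $\varepsilon$ below a
threshold depending only on $p$, we conclude that
\begin{equation}\label{eq:R}
 \int R\,d\mu\lesssim\delta_\varepsilon .
\end{equation}

On $\Omega$ we have $r\asymp1$, so \eqref{eq:close} gives
$\chi\le n\min\{1,|\xi|^2\}\lesssim R$. On $U$ we have $|\xi|<m/\sqrt2$.
Together with \eqref{eq:close}, this yields
\begin{equation}\label{eq:rho}
 \rho_g\asymp\rho,\qquad|\rho_g-\rho|\lesssim\sqrt{\rho R}
 \qquad\text{on }U .
\end{equation}
Subtracting the formulas \eqref{eq:M} for $T_g$ and $T$, we obtain
\[
 w\|D\xi\|_{\op}\lesssim\beta\quad\text{on }U,\qquad\text{where}\quad
 \beta=1_U\bigl(\sqrt{\rho R}+\rho|g|+\rho|M_g|+\rho|M|\bigr).
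\]
By \eqref{eq:A}, \eqref{eq:rho}, and $\rho\le2W$, we have
$N(\beta)\lesssim\int(R+\rho g^2)\,d\mu\lesssim\delta_\varepsilon$.
Lemma~\ref{lem:hardy}, with $X=\xi$ and $f=0$, now gives
\begin{equation}\label{eq:Q}
 Q(\chi)\lesssim\delta_\varepsilon .
\end{equation}

\medskip
\noindent\emph{Integration by parts.}
When we subtract the identities \eqref{eq:pointwise} for $T_g$ and $T$,
the term $H^*(\nabla w)$ cancels, and we get
$|w\dv_\mu\xi-\gamma\rho_g|\le R$. Divide by $\rho\ge1$ and use
\eqref{eq:gamma} and \eqref{eq:rho}. This gives
\[
 |\ell\dv_\mu\xi-g|\lesssim R+g^2+|g|\sqrt R\lesssim R+g^2
 \qquad\text{on }U .
\]
Let $\psi=(1-\chi)\phi$, which vanishes outside $U$. Since
$|\phi g|\le1$, we have $\psi g\ge\phi g-\chi$. Therefore, on all of
$\R^n$,
\begin{equation}\label{eq:main-term}
 \psi\ell\dv_\mu\xi\ge\frac{\varepsilon\phi^2}\rho-\chi-C(R+g^2).
\end{equation}
The gradient of $\psi\ell$ vanishes almost everywhere outside $U$, while
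$|\xi|=m\sqrt{\chi/n}$ on $U$. Moreover $m\ell\le w$, and
$m|\nabla\ell|\lesssim a$ by Lemma~\ref{lem:parameters}. Hence
\begin{equation}\label{eq:error-term}
 |\xi\cdot\nabla(\psi\ell)|\lesssim
 \Bigl(\frac{w|\nabla\phi|}{\sqrt n}+a\Bigr)\sqrt\chi
 +\frac{wm}{\sqrt n}|\nabla\chi| .
\end{equation}
These two estimates bound $\dv_\mu(\psi\ell\xi)$ from below by an
integrable function, and $\psi\ell\xi/w=\psi\xi/\rho$ is bounded. So
$\int\dv_\mu(\psi\ell\xi)\,d\mu=0$ by Lemma~\ref{lem:parts}. We integrate
\eqref{eq:main-term} and \eqref{eq:error-term}, and use \eqref{eq:young}
with $\eta=1$, \eqref{eq:R}, \eqref{eq:Q}, and $N(a)\lesssim\delta$. The
outcome is
\[
 \varepsilon\mathcal V\le C\Bigl(\delta+\varepsilon^2\mathcal V
 +N\bigl(w|\nabla\phi|/\sqrt n\bigr)\Bigr).
\]
It remains to fix $\varepsilon$ so that also $C\varepsilon\le1/2$.
\end{proof}

\section{Global stability and proof of the main theorem}\label{sec:global}

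In Subsection~\ref{sec:choice} we attach an extremal to each admissible
function and estimate their overlap. The lower bound in \eqref{eq:main} is
deduced in Subsection~\ref{sec:lower}, and the upper bound is proved in
Subsection~\ref{sec:upper}.

\subsection{Choice of the extremal}\label{sec:choice}

Suppose that $u$ is replaced by $\lambda^{n/q}u(x_0+\lambda x)$, with
$\lambda>0$ and $x_0\in\R^n$. The new function is admissible and has the
same $\delta$. Its Brenier map is $T(x_0+\lambda x)$. Consequently, the law
of $(b,\ell)$ under $\pi$ is replaced by that of
$((b-x_0)/\lambda,\ell/\lambda)$.

\begin{proposition}\label{prop:center}
After a translation and a dilation of this kind,
\begin{equation}\label{eq:center}
 \int\min\bigl\{1,\ n(|b|^2+(\ell-1)^2)\bigr\}\,d\pi\lesssim\delta .
\end{equation}
\end{proposition}

\begin{proof}
Dilate so that $1$ is a median of $\ell$ under $\pi$. Let
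$\Theta=(b,\ell):\R^n\to\R^{n+1}$ and $\kappa=\min\{1,(2-\ell)_+\}$.
For a standard Gaussian vector $z\in\R^{n+1}$, with expectation
$\mathbb E$, consider
\[
 \phi_z=\kappa\exp(i\sqrt n\,z\cdot\Theta).
\]
This function vanishes on $\{\ell\ge2\}$, and $w\le2\rho$ elsewhere. Thus,
almost everywhere,
\[
 \frac{w|\nabla\phi_z|}{\sqrt n}\le
 \beta_z:=2\rho\bigl(|\nabla\ell|+|(D\Theta)^{\mathsf T}z|\bigr).
\]
Since $\mathbb E|(D\Theta)^{\mathsf T}z|^2=|D\Theta|^2$,
Lemma~\ref{lem:parameters} gives $\mathbb E\beta_z^2\lesssim a^2$.
The function $t\mapsto\min\{\sqrt t,t/W\}$ is concave and increasing, so
Jensen's inequality gives $\mathbb EN(\beta_z)\lesssim N(a)\lesssim\delta$.
Apply Proposition~\ref{prop:poincare} to the real and imaginary parts of
$\phi_z$ and average in $z$. We obtain
\[
 \iint\mathbb E|\phi_z(x)-\phi_z(x')|^2\,d\pi(x)\,d\pi(x')\lesssim\delta .
\]

As $\pi(\ell\le1)\ge1/2$, there is a point $x'$ with $\ell(x')\le1$ at
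which the inner integral is at most $C\delta$. Write
$t(x)=n|\Theta(x)-\Theta(x')|^2$. Since $\kappa(x')=1$,
\[
 \mathbb E|\phi_z-\phi_z(x')|^2=1+\kappa^2-2\kappa\exp(-t/2)
 \ge1-\exp(-t)\ge\tfrac12\min\{1,t\}.
\]
Therefore $\int\min\{1,t\}\,d\pi\lesssim\delta$. Restricting this integral
to $\{\ell\ge1\}$, a set of $\pi$-measure at least $1/2$, we also get
$\min\{1,n(1-\ell(x'))^2\}\lesssim\delta$. Finally,
\[
 n|\Theta-(b(x'),1)|^2\le2t+2n(1-\ell(x'))^2 ,
\]
so \eqref{eq:center} holds after translating by $x_0=b(x')$.
\end{proof}

\begin{proposition}\label{prop:overlap}
If $u$ is admissible and satisfies \eqref{eq:center}, then
\[
 1-\frac1Z\int uv^{q-1}\,dx\lesssim\delta .
\]
\end{proposition}

\begin{proof}
This time we compare $T$ with the identity map. Set
\[
 \xi=x-T=b+(\ell-1)T,\qquad
 \chi=\min\bigl\{1,\ n(|b|^2/m^2+(\ell-1)^2)\bigr\}.
\]
On $U=\{\chi<1\}$ we have $|\ell-1|<1/\sqrt2$, and hence
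\begin{equation}\label{eq:good}
 \tfrac14\le\tfrac14\rho\le w\le2\rho,\qquad
 |\xi|\le m\sqrt{2\chi/n}\le m\qquad\text{on }U .
\end{equation}
By Lemma~\ref{lem:parameters}, we may apply Lemma~\ref{lem:hardy} with
$X=b$, $f=\ell-1$, and $\beta=Ca$. Since $\rho\lesssim1$ on $\Omega$,
\eqref{eq:center} gives $\int_\Omega\chi\,d\mu\lesssim\delta$. Thus
$Q(\chi)\lesssim\delta$.

From \eqref{eq:unperturbed} and
$H(x)=\rho+\nabla H(T)\cdot\xi+\mathcal B_k(T,x)$, we compute
\[
 w\dv_\mu\xi=n\bigl(w-H(x)\bigr)+n\mathcal B_k(T,x)-ne\cdot\xi-A .
\]
On $U$, the bounds \eqref{eq:bregman}, \eqref{eq:weights}, and
\eqref{eq:good} give $n\mathcal B_k(T,x)\lesssim W\chi$ and
$n|e\cdot\xi|\le2a\sqrt\chi$. Write $s=H(x)/w$. Then, almost everywhere,
\[
 \dv_\mu\bigl((1-\chi)\xi\bigr)\le n(1-\chi)(1-s)
 +C\Bigl(W\chi+a\sqrt\chi+\frac{wm}{\sqrt n}|\nabla\chi|\Bigr).
\]
By \eqref{eq:good}, both $s$ and $\xi/w$ are bounded on $U$, so
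Lemma~\ref{lem:parts} applies. With \eqref{eq:young}, it gives
\begin{equation}\label{eq:first-moment}
 n\int(1-\chi)(1-s)\,d\mu\ge-C\bigl(Q(\chi)+N(a)\bigr)\ge-C\delta .
\end{equation}

Let $\alpha=n(q-1)/q\in(0,n)$, so that $(v/u)^{q-1}=s^{-\alpha}$.
Convexity gives $s^{-\alpha}\ge1+\alpha(1-s)$. Using
\eqref{eq:first-moment} and $\int\chi\,d\mu\le Q(\chi)$, we conclude that
\[
 \frac1Z\int uv^{q-1}\,dx=\int s^{-\alpha}\,d\mu
 \ge\int(1-\chi)\bigl(1+\alpha(1-s)\bigr)\,d\mu\ge1-C\delta .\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}

\begin{proof}
We first show that every nonzero $u\in\dot W^{1,p}(\R^n)$ satisfies
\begin{equation}\label{eq:strong}
 \mathfrak d(u)^2\lesssim nF(u),\qquad\text{where}\quad
 \mathfrak d(u)=\inf_{V\in\mathcal M_{n,p}}
 \|\Psi_p(\nabla u)-\Psi_p(\nabla V)\|_2 .
\end{equation}
Both $\mathfrak d^2$ and $F$ are even and $p$-homogeneous, and they are
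invariant under the translations and dilations used above. They are also
continuous on $\dot W^{1,p}$, since $\Psi_p$ is continuous and
$|\Psi_p(y)|^2=|y|^p$.

Let $u$ be admissible and normalized as in Proposition~\ref{prop:center}.
By \eqref{eq:bregman}, \eqref{eq:EL}, Proposition~\ref{prop:overlap}, and
\eqref{eq:delta},
\begin{align*}
 \mathfrak d(u)^2\lesssim\int\mathcal B_p(\nabla v,\nabla u)\,dx
 &=E(u)-E_v+pE_v\Bigl(1-\frac1Z\int uv^{q-1}\,dx\Bigr)\\
 &\lesssim F(u)+E_v\delta\lesssim nF(u).
\end{align*}
A nonzero $u\ge0$ is the limit in $\dot W^{1,p}$ of its convolutions with
the heat kernel, and these are positive multiples of admissible functions.
Hence \eqref{eq:strong} holds for all such $u$.

For general $u$, we may change the sign so that
$\tau=E(u_-)/E(u)\le1/2$. Applying \eqref{eq:sobolev} to $u_+$ and $u_-$
gives
\[
 (1-\mathcal D(u))^{q/p}\le(1-\tau)^{q/p}+\tau^{q/p}\le(1-\tau)^{q/p-1}.
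\]
Thus $1-\mathcal D(u)\le(1-\tau)^{p/n}\le1-p\tau/n$, that is,
$E(u_-)\le nF(u)/p$. Since
$\mathfrak d(u)\le\mathfrak d(|u|)+2E(u_-)^{1/2}$ and $F(|u|)=F(u)$, the
proof of \eqref{eq:strong} is complete.

Now normalize $E(u)=1$. Let $V\in\mathcal M_{n,p}$, $h=V-u$, and
$t=\|\nabla h\|_p\ge d(u)$. By \eqref{eq:bregman}, and by H\"older's
inequality when $p<2$,
\[
 \|\Psi_p(\nabla u)-\Psi_p(\nabla V)\|_2^2
 \asymp\int(|\nabla u|+|\nabla h|)^{p-2}|\nabla h|^2\,dx
 \ge\begin{cases}t^p,&p\ge2,\\ t^2(1+t)^{p-2},&p<2.\end{cases}
\]
Both expressions increase with $t$. Also $d(u)\le1$, as one sees by letting
the amplitude of $V$ tend to zero. It follows that
$d(u)^{r_p}\lesssim\mathfrak d(u)^2\lesssim n\mathcal D(u)$. This is the
lower bound in \eqref{eq:main}. The constant $c_p$ is effective, because
Theorem~\ref{thm:brenier} and the approximation arguments contribute
nothing to it.
\end{proof}

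\subsection{Proof of the upper bound}\label{sec:upper}

We test with two distant extremals of opposite signs. Their distance to
$\mathcal M_{n,p}$ can then be bounded below directly from \eqref{eq:EL}.
The same positivity argument serves another purpose in
\cite[proof of Proposition~2.3]{ZZ}.

\begin{proof}
For $y\in\R^n\setminus\{0\}$, let $u_y=v-v(\cdot-y)$. Approximating $v$ by
compactly supported functions, we see that, as $|y|\to\infty$,
\[
 E(u_y)\to2E_v,\qquad\|u_y\|_q^q\to2Z,\qquad
 \eta_y:=\frac1Z\int v(x)^{q-1}v(x-y)\,dx\to0 .
\]
In particular, $\mathcal D(u_y)\to1-2^{p/q-1}=1-2^{-p/n}$.

If $V\in\mathcal M_{n,p}$ is negative, H\"older's inequality and
\eqref{eq:EL} give
\[
 E_v^{1/k}\|\nabla(u_y-V)\|_p\ge\frac{E_v}Z\int v^{q-1}(u_y-V)\,dx
 \ge E_v(1-\eta_y).
\]
The resulting bound on $\|\nabla(u_y-V)\|_p$ also holds for positive $V$,
because $u_y(y-x)=-u_y(x)$. Hence
$\liminf_{|y|\to\infty}d(u_y)\ge2^{-1/p}$, and
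\[
 \mathsf C_{n,p}\le2^{r_p/p}(1-2^{-p/n})\le\frac{2^{r_p/p}p\log2}{n}.
\]
This finishes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
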